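\documentclass[12pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\go}{G^{(0)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CG}{\mathscr{C}(G;\B)}
\newcommand{\CS}{\mathscr{C}^\infty(G)}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Automatic boundedness for groupoid convolution algebras]{Automatic boundedness for representations of groupoid convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $*$-representation of the convolution algebra of a locally compact groupoid with a Haar system is bounded by the I-norm. The groupoid need not be \'etale, Hausdorff or second countable, coefficients in a Fell bundle are allowed, and we assume neither that the representation is continuous nor that its operators are bounded. Earlier results without a continuity hypothesis required the groupoid to be \'etale, and the case of a group answers a question of Huang. We also show that the full C*-norm is determined by finite sums of hermitian squares, and that automatic boundedness holds for the smooth convolution algebra of a Lie groupoid.
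\end{abstract}

\subjclass[2020]{22A22, 46L05, 46H40, 46K10}
\keywords{Groupoid C*-algebra, automatic continuity, I-norm, Fell bundle, sums of squares}

\maketitle

\section{Introduction}

Let $G$ be a locally compact groupoid with a Haar system. Following Renault \cite{Ren80} and, for non-Hausdorff $G$, Connes \cite{Con82}, its full C*-algebra is a completion of the convolution algebra $\mathscr{C}(G)$ spanned by the compactly supported continuous functions on open Hausdorff subsets of $G$. The norm is a supremum over $*$-representations, and these are required either to be continuous in the inductive limit topology or to be bounded by the I-norm. For second countable $G$ the two requirements agree by Renault's disintegration theorem \cite{Ren87,MW08}. Buss, Holkar and Meyer proved that they agree for all Hausdorff groupoids \cite{BHM1}, and recently for Fell bundles over them \cite[Corollary~6.14]{BHM2}. In all of these results some continuity is a hypothesis.

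For \'etale groupoids no such hypothesis is needed. Exel \cite{Exe08} observed that the supremum over all $*$-representations is finite. Clark and Zimmerman \cite[Theorem~6.1 and Corollary~6.6]{CZ} proved that if $G$ is \'etale and second countable, then every $*$-homomorphism $\mathscr{C}(G)\to B(\mathscr{H})$ is continuous and I-norm bounded. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} removed second countability, allowed a twist, and obtained the bound \eqref{eq:intro} below in that setting. Neshveyev \cite{Nes} gave a shorter route to the I-norm bound, for representations on pre-Hilbert spaces.

The \'etale arguments all start from the inclusion $C_c(\go)\subseteq\mathscr{C}(G)$, which supplies square roots. This inclusion is lost when the unit space is not open. Huang \cite{Hua} asked whether every $*$-representation of the convolution algebra $C_c(G,D)$ of a C*-dynamical system is contractive for the $L^1$-norm. He proved this for discrete groups, and pointed to $C_c(G)$ for an abelian or compact group as a first case to consider.

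In this paper we remove the \'etale hypothesis altogether. We show in Theorem~\ref{thm:main}: if $G$ is any locally compact groupoid with a Haar system $\lambda$ and $\B$ is any Fell bundle over $G$, then every $*$-representation $\pi$ of $\CG$ on an inner product space satisfies
\begin{equation}\label{eq:intro}
\|\pi(f)\|\le\Big(\sup_{u\in\go}\int\|f(\gamma)\|\,d\lambda^u(\gamma)\Big)^{1/2}\Big(\sup_{u\in\go}\int\|f(\gamma)\|\,d\lambda_u(\gamma)\Big)^{1/2}\le\|f\|_I .
\end{equation}
No countability is assumed, $G$ may be non-Hausdorff, and the boundedness of $\pi(f)$ is part of the conclusion. The fibres of $\B$ need not even satisfy the C*-identity. Thus the continuity hypothesis in the disintegration theorem is redundant, and Huang's question has a positive answer (Corollary~\ref{cor:groups}).

The reason is algebraic. We prove that $t^21-f^*f$ is a \emph{finite} sum of hermitian squares in the unitisation of $\CG$ whenever $t$ exceeds the full C*-norm of $f$. In a Banach $*$-algebra one would find such an identity with Ford's square root lemma \cite{Ford}, which amounts to solving $z=x+z^2$. Here the iteration for that equation fails, because squaring enlarges supports. The new idea is to replace $z^2$ by a quadratic expression $Q(z)$ that exceeds $z^2$ by a sum of squares and is supported in a fixed compact set. The equation $z=x+Q(z)$ can then be solved by the contraction mapping principle.

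Section~\ref{sec:prelim} fixes our conventions and Section~\ref{sec:squares} constructs the sums of squares. In Section~\ref{sec:bounded} we prove \eqref{eq:intro} directly, since the disintegration theorems quoted above do not cover all of our groupoids. Section~\ref{sec:lie} proves the same bound for the smooth convolution algebra of a Lie groupoid. Finally, in Section~\ref{sec:compare} we identify the various definitions of the full norm with one another and with the sums of squares formula (Theorem~\ref{thm:norms}).

\section{Preliminaries}\label{sec:prelim}

Compact sets are not required to be Hausdorff. Throughout, $G$ is a \emph{locally compact groupoid}: a topological groupoid in which every point has a compact Hausdorff neighbourhood, and whose unit space $\go$ is locally compact and Hausdorff. Products of compact subsets of $G$ are then compact. The fibres $G^u=r^{-1}(u)$ and $G_u=s^{-1}(u)$ are closed. They are also Hausdorff, because the diagonal of $G^u\times G^u$ is given by the closed conditions $s(\alpha)=s(\beta)$ and $\alpha\beta^{-1}=u$.

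We call an open Hausdorff subset of $G$ a \emph{patch} if it is contained in a compact set. The patches form a basis, and $\mathscr{C}(G)$ is the span of the spaces $C_c(U)$ over all patches $U$, with functions extended by zero. We will use two elementary facts about a compactly supported continuous function on an open Hausdorff subset $U$ of a space $X$. Its extension by zero is continuous on every open Hausdorff set containing $U$. Its extension also restricts to a compactly supported continuous function on every closed Hausdorff subspace of $X$. The same holds for sections of Banach bundles.

We fix a \emph{Haar system} on $G$. This is a left invariant family of Radon measures $\lambda^u$ with support $G^u$ such that $\lambda(\varphi)(u):=\int\varphi\,d\lambda^u$ is continuous in $u$ for all $\varphi\in\mathscr{C}(G)$. For \'etale $G$ one takes counting measures. Let $\lambda_u$ be the image of $\lambda^u$ under inversion and put $\check\lambda(\varphi)(u):=\int\varphi\,d\lambda_u$. If $Y$ is a patch or a compact set, then $1_Y$ is dominated by an element of $\mathscr{C}(G)$, so
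\[
\Lambda(Y):=\sup_{u\in\go}\max\{\lambda^u(Y),\lambda_u(Y)\}<\infty .
\]

Our Banach bundles are upper semicontinuous and, as usual, have a continuous local section through each element; see \cite[Appendix~A]{MWFell}. Recall that each fibre carries its norm topology, and that uniform limits of continuous sections are continuous.

\begin{definition}
A \emph{Banach $*$-algebraic bundle} over $G$ is a Banach bundle $\B=(B_\gamma)_{\gamma\in G}$ with a continuous, associative, bilinear multiplication $B_\gamma\times B_\eta\to B_{\gamma\eta}$ for composable $\gamma,\eta$, and a continuous conjugate linear involution $B_\gamma\to B_{\gamma^{-1}}$, such that $(ab)^*=b^*a^*$, $\|ab\|\le\|a\|\|b\|$ and $\|a^*\|=\|a\|$.
\end{definition}

Every Fell bundle is an example, saturated or not. We fix such a bundle $\B$; nothing essential is lost on a first reading by taking $\B=G\times\C$. For a compact subset $K$ of a patch $U$, let $C_K(U;\B)$ be the Banach space of continuous sections over $U$ that vanish off $K$, with the uniform norm. Let $C_c(U;\B)$ be the union of these spaces, and let $\CG$ be the span of the $C_c(U;\B)$ over all patches. The operations on $\CG$ are
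\[
(fg)(\gamma)=\int f(\eta)g(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta)\quad\text{and}\quad f^*(\gamma)=f(\gamma^{-1})^* .
\]
Juxtaposition of sections always means convolution, and $\varphi\cdot f$ is the pointwise product with a scalar function. We put
\[
\|f\|_{I,r}=\sup_u\int\|f(\gamma)\|\,d\lambda^u(\gamma),\qquad \|f\|_{I,s}=\sup_u\int\|f(\gamma)\|\,d\lambda_u(\gamma),
\]
and the \emph{I-norm} $\|f\|_I$ is the larger of the two. The next two lemmas are standard, and we include proofs because $G$ need not be Hausdorff.

\begin{lemma}\label{lem:covers}\leavevmode
\begin{enumerate}
\item Let $K\subseteq X$ and $L\subseteq Y$ be nonempty compact subsets of topological spaces, and let $\mathcal{O}$ be a family of open subsets of $X\times Y$ covering $K\times L$. Then there are finite open covers $\{X_i\}$ of $K$ and $\{Y_j\}$ of $L$ such that each $X_i\times Y_j$ lies in a member of $\mathcal{O}$.
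\item Every compact $K\subseteq G$ has a finite cover by patches $V_i$ such that each $V_iV_j$ and each $V_i^{-1}V_j$ lies in a patch.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cover $K\times L$ by finitely many open rectangles $P_l\times R_l$, each inside a member of $\mathcal{O}$. The sets $\bigcap\{P_l:x\in P_l\}$ for $x\in K$ and $\bigcap\{R_l:y\in R_l\}$ for $y\in L$ form the required covers.

For (2), every point of $G\times G$ lies in a product $P\times R$ of patches such that $PR$ and $P^{-1}R$ lie in patches. This follows from continuity of the operations and, for pairs that are not composable, from the Hausdorff property of $\go$. Apply (1) to $K\times K$ and take a common refinement of the two covers.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $U$ be a patch, let $\mathcal{E}$ be a Banach bundle over a locally compact Hausdorff space $X$, and let $\rho:X\to\go$ be continuous. Put $U*X=\{(\gamma,x)\in U\times X:r(\gamma)=\rho(x)\}$. Suppose $F:U*X\to\mathcal{E}$ is continuous and compactly supported, with $F(\gamma,x)$ in the fibre over $x$. Then there is a compact $L\subseteq X$ such that $F$ is a uniform limit of finite sums of maps
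\[
(\varphi\otimes b)(\gamma,x)=\varphi(\gamma)b(x),\qquad \varphi\in C_c(U),\ b\in C_L(X;\mathcal{E}).
\]
Moreover, $x\mapsto\int F(\gamma,x)\,d\lambda^{\rho(x)}(\gamma)$ belongs to $C_c(X;\mathcal{E})$.
\end{lemma}

\begin{proof}
Let $K_0\subseteq U$ and $L_0\subseteq X$ be the projections of the support of $F$, and let $L$ be a compact neighbourhood of $L_0$. Fix $\epsilon>0$. The norm is upper semicontinuous and $U*X$ is closed in $U\times X$. So each point of $K_0\times L_0$ has a neighbourhood $O$, and a section $b\in C_c(X;\mathcal{E})$, with $\|F(\gamma,x)-b(x)\|<\epsilon$ on $O\cap(U*X)$. Apply Lemma~\ref{lem:covers}(1), and let $b_{ij}$ be the section attached to the $(i,j)$th rectangle. Choose nonnegative $\varphi_i\in C_c(U)$ and $\psi_j\in C_L(X)$ subordinate to the two covers, whose sums are at most $1$ and equal $1$ on $K_0$ and $L_0$ respectively. Then $F(\gamma,x)=\sum_{i,j}\varphi_i(\gamma)\psi_j(x)F(\gamma,x)$, so $F$ is within $\epsilon$ of $\sum_{i,j}\varphi_i\otimes(\psi_j\cdot b_{ij})$. The integral of $\varphi\otimes b$ is the continuous section $(\lambda(\varphi)\circ\rho)\cdot b$, and the last assertion follows since $\Lambda(U)<\infty$.
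\end{proof}

Suppose $U,V,W$ are patches with $UV\subseteq W$, and that $f\in C_K(U;\B)$ and $g\in C_L(V;\B)$. The map $(\eta,\gamma)\mapsto f(\eta)g(\eta^{-1}\gamma)$ is continuous on the open subset of $U*W$ where $\eta^{-1}\gamma\in V$, and it vanishes off a compact subset of that open set. Hence it is continuous on the Hausdorff space $U*W$, and Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:conv}
fg\in C_{KL}(W;\B),\qquad \|fg\|_\infty\le\Lambda(U)\|f\|_\infty\|g\|_\infty .
\end{equation}
By Lemma~\ref{lem:covers}(2) and partitions of unity, $\CG$ is closed under convolution. It is a $*$-algebra by left invariance and Fubini's theorem.

For a complex $*$-algebra $A$, let $A^+=\C1\oplus A$, and let $\Sigma$ be the set of finite sums of elements $a^*a$ with $a\in A^+$. We write $x\preceq y$ if $y-x\in\Sigma$. For all $a_1,\dots,a_N\in A^+$ we have
\begin{equation}\label{eq:cs}
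\Big(\sum_ia_i\Big)^*\Big(\sum_ia_i\Big)\preceq N\sum_ia_i^*a_i,
\end{equation}
because the difference is $\sum_{i<j}(a_i-a_j)^*(a_i-a_j)$.

\begin{definition}
A \emph{$*$-representation} of $A$ on an inner product space $\mathscr{D}$ is an algebra homomorphism $\pi$ from $A$ to the linear maps $\mathscr{D}\to\mathscr{D}$ such that $\langle\pi(a)\xi,\eta\rangle=\langle\xi,\pi(a^*)\eta\rangle$ for all $a\in A$ and $\xi,\eta\in\mathscr{D}$. A \emph{state} is a linear functional $\omega$ on $A^+$ with $\omega(1)=1$ and $\omega(\Sigma)\subseteq[0,\infty)$.
\end{definition}

No continuity or nondegeneracy is assumed. States are hermitian and satisfy $|\omega(a)|^2\le\omega(a^*a)$. If we put $\pi(1)=1$, then each unit vector $\xi\in\mathscr{D}$ gives a state $\langle\pi(\cdot)\xi,\xi\rangle$. Every state arises in this way, by the GNS construction.

\section{Sums of squares}\label{sec:squares}

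In this section $A=\CG$. Our aim is the following.

\begin{thm}\label{thm:squares}
For every patch $U$ and compact $K\subseteq U$ there is a constant $M$ such that
\[
f^*f\preceq M\|f\|_\infty^2\,1\qquad\text{for all }f\in C_K(U;\B).
\]
Consequently, for each $f\in\CG$ there is $M_f\ge0$ with $f^*f\preceq M_f1$.
\end{thm}

We first treat self-adjoint sections supported near a unit, and then reach all sections by a partition of unity. The first step depends on a substitute for the squaring map.

\begin{lemma}\label{lem:Q}
Let $u\in\go$ and let $W$ be a patch containing $u$. There are a compact set $K_u\subseteq W$, functions $\varphi_1,\dots,\varphi_N\in C_c(W)$ and a constant $c>0$ with the following properties. Let $E$ be the real Banach space of self-adjoint elements of $C_{K_u}(W;\B)$, and for $z\in E$ put
\[
Q(z)=N\sum_{i=1}^N(\varphi_i\cdot z)^*(\varphi_i\cdot z).
\]
Then
\begin{enumerate}
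\item $Q(E)\subseteq E$, and $\|Q(z)-Q(w)\|_\infty\le c(\|z\|_\infty+\|w\|_\infty)\|z-w\|_\infty$ for $z,w\in E$;
\item $z^2\preceq Q(z)$ for $z\in E$;
\item each $\gamma\in G_u$ lies in a patch $V$ such that $f^*f\in E$ for all $f\in C_c(V;\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $L\subseteq W$ of $u$ in $G$. Then choose a compact neighbourhood $C$ of $u$ in $\go$ that lies in the interior of $L$, and put
\[
K_u=L\cap s^{-1}(C).
\]
This set is closed in $L$, so it is compact. If $\gamma\in K_u$, then $\gamma^{-1}\gamma\in C$ is an interior point of $L$. Hence $\gamma$ has an open neighbourhood $V\subseteq W$ with $V^{-1}V\subseteq L$. Cover $K_u$ by finitely many such sets $V_1,\dots,V_N$, and choose $\varphi_i\in C_c(V_i)$ with $0\le\varphi_i\le1$ and $\sum_i\varphi_i=1$ on $K_u$.

Let $z\in E$. By \eqref{eq:conv}, $(\varphi_i\cdot z)^*(\varphi_i\cdot z)$ is a self-adjoint element of $C_c(W;\B)$. It vanishes off
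\[
V_i^{-1}(V_i\cap K_u)\subseteq L\cap s^{-1}(C)=K_u ,
\]
so $Q(z)\in E$. The estimate in (1) holds with $c=N^2\Lambda(W)+1$, by \eqref{eq:conv} and the identity $a^*a-b^*b=a^*(a-b)+(a-b)^*b$. Since $z=z^*$ and $z=\sum_i\varphi_i\cdot z$, item (2) is a case of \eqref{eq:cs}.

For (3), we have $\gamma^{-1}\gamma=u$, so there is a patch $V$ containing $\gamma$ with $V^{-1}V\subseteq L$ and $s(V)\subseteq C$. Then $V^{-1}V\subseteq K_u$, and \eqref{eq:conv} applies.
\end{proof}

\begin{prop}\label{prop:fixed}
In the notation of Lemma~\ref{lem:Q}, every $x\in E$ satisfies $x\preceq2c\|x\|_\infty1$.
\end{prop}

\begin{proof}
After scaling we may assume $\|x\|_\infty=1/(8c)$. If $z\in E$ and $\|z\|_\infty\le1/(4c)$, then
\[
\|x+Q(z)\|_\infty\le\frac1{8c}+\frac1{16c}\le\frac1{4c}.
\]
So $z\mapsto x+Q(z)$ maps the closed ball of radius $1/(4c)$ in $E$ into itself. By Lemma~\ref{lem:Q}(1) it has Lipschitz constant at most $1/2$ there. Let $z$ be its fixed point. Then $x=z-Q(z)$, and therefore
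\[
\tfrac14\,1-x=\big(z-\tfrac12\,1\big)^2+\big(Q(z)-z^2\big)\in\Sigma
\]
by Lemma~\ref{lem:Q}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Let $\gamma\in K$ and apply Lemma~\ref{lem:Q} with $u=s(\gamma)$. By item (3) of that lemma, Proposition~\ref{prop:fixed} and \eqref{eq:conv}, there is a patch $V$ with $\gamma\in V\subseteq U$ such that
\[
f^*f\preceq2c\Lambda(V)\|f\|_\infty^2\,1\qquad\text{for all }f\in C_c(V;\B).
\]
Cover $K$ by finitely many such patches $V_1,\dots,V_n$, with constants $c_1,\dots,c_n$. Choose $\psi_j\in C_c(V_j)$ with $0\le\psi_j\le1$ and $\sum_j\psi_j=1$ on $K$. For $f\in C_K(U;\B)$, inequality \eqref{eq:cs} gives
\[
f^*f\preceq n\sum_j(\psi_j\cdot f)^*(\psi_j\cdot f)\preceq\Big(2n\sum_jc_j\Lambda(V_j)\Big)\|f\|_\infty^2\,1 .
\]
Every element of $\CG$ is a finite sum of sections of this kind, so the last assertion follows from \eqref{eq:cs} as well.
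\end{proof}

\section{$*$-representations are I-norm bounded}\label{sec:bounded}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $G$ be a locally compact groupoid with a Haar system, and let $\B$ be a Banach $*$-algebraic bundle over $G$. Suppose $\pi$ is a $*$-representation of $\CG$ on an inner product space. Then each $\pi(f)$ is bounded, and
\[
\|\pi(f)\|\le\|f\|_{I,r}^{1/2}\,\|f\|_{I,s}^{1/2}\le\|f\|_I .
\]
\end{thm}

The proof adapts the Cauchy--Schwarz estimate for integrated representations in \cite{Ren80}. We first obtain an estimate for sections supported in one patch, and then remove the restriction on the support.

Until the proof of the theorem, fix a state $\omega$ on $A^+$, where $A=\CG$. By Theorem~\ref{thm:squares} and the inequality $|\omega(f)|^2\le\omega(f^*f)$,
\begin{equation}\label{eq:local}
\omega\text{ is bounded on each Banach space }C_K(U;\B).
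\end{equation}
If $m$ is a continuous function on $\go$, or a continuous section of $\B$ over $\go$, and $a\in A$, define $m\bullet a\in A$ by $(m\bullet a)(\eta)=m(r(\eta))a(\eta)$. The convolution formula gives $(m\bullet a)^*b=a^*(m^*\bullet b)$. Taking square roots shows that $\psi\mapsto\omega(a^*(\psi\bullet a))$ is a positive functional on $C_b(\go)$. Hence there is a Radon measure $\mu_a$ on $\go$ with
\begin{equation}\label{eq:mu}
\int\psi\,d\mu_a=\omega(a^*(\psi\bullet a))\quad\text{for }\psi\in C_c(\go),\qquad\mu_a(\go)\le\omega(a^*a).
\end{equation}

\begin{lemma}\label{lem:mult}
Suppose $m\in C_c(\go;\B)$ is self-adjoint and $\psi\in C_c(\go)$ satisfies $\|m(u)\|\le\psi(u)$ for all $u$. Then $\omega(a^*(m\bullet a))\le\int\psi\,d\mu_a$ for all $a\in A$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and put $n=m/(\psi+\epsilon)$, so that $\|n\|_\infty<1$. With fibrewise products, the series $e=\sum_{l\ge1}\binom{1/2}{l}(-n)^l$ converges uniformly to a self-adjoint element of $C_c(\go;\B)$, and $2e+e^2=-n$. For $d=(\psi+\epsilon)^{1/2}\bullet(a+e\bullet a)$ we get
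\[
d^*d=a^*(\psi\bullet a)+\epsilon a^*a-a^*(m\bullet a).
\]
Apply $\omega$ and let $\epsilon\to0$.
\end{proof}

\noindent\textbf{Sections supported in one patch:}
Fix a patch $U$, and put $G*G=\{(\gamma,\eta):r(\gamma)=r(\eta)\}$. For a patch $V$, let $\mathcal{F}_V$ be the space of compactly supported continuous maps $F:U*V\to\B$ with $F(\gamma,\eta)\in B_\eta$, extended by zero to $G*G$. Let $\mathcal{F}$ be the span of the spaces $\mathcal{F}_V$. For $F,F'\in\mathcal{F}$ and $\zeta\in G^v$, define
\begin{equation}\label{eq:form}
[F,F'](\zeta)=\iint F(\alpha^{-1}\beta,\alpha^{-1})^*\,F'(\alpha^{-1}\beta,\alpha^{-1}\zeta)\,d\lambda^v(\beta)\,d\lambda^v(\alpha)\in B_\zeta .
\end{equation}
This is a version of the tensor product inner product used in \cite{BHM1,BHM2}. The map $(\alpha,\beta)\mapsto(\alpha^{-1}\beta,\alpha^{-1}\zeta)$ is a homeomorphism of the Hausdorff space $G^v\times G^v$ onto the closed subspace of $G*G$ where $s(\eta)=s(\zeta)$. The same is true with $v$ in place of $\zeta$. So the integrand in \eqref{eq:form} is continuous and compactly supported, and Fubini's theorem applies to it. By left invariance, the inner integral is
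\begin{equation}\label{eq:inner}
\int F(\gamma,\alpha^{-1})^*\,F'(\gamma,\alpha^{-1}\zeta)\,d\lambda^{s(\alpha)}(\gamma).
\end{equation}
It follows that
\begin{align}
\|[F,F']\|_\infty&\le\Lambda(U)\Lambda(V)\|F\|_\infty\|F'\|_\infty&&\text{for }F\in\mathcal{F}_V,\label{eq:formbound}\\
[\varphi\otimes b,\varphi'\otimes b']&=b^*\big(\lambda(\overline\varphi\cdot\varphi')\bullet b'\big)&&\text{for }\varphi,\varphi'\in C_c(U),\ b,b'\in A.\label{eq:elementary}
\end{align}

\begin{lemma}\label{lem:positive}
For every $F\in\mathcal{F}$ we have $[F,F]\in A$ and $\omega([F,F])\ge0$.
\end{lemma}

\begin{proof}
Suppose first that $F=\sum_k\varphi_k\otimes b_k$ is a finite sum. The Gram matrix $(\lambda(\overline{\varphi_k}\cdot\varphi_l)(u))_{k,l}$ is positive semidefinite and continuous in $u$, so its positive square root $(c_{kl}(u))$ is continuous. By \eqref{eq:elementary},
\[
[F,F]=\sum_jd_j^*d_j,\qquad\text{where }d_j=\sum_lc_{jl}\bullet b_l\in A .
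\]
So the lemma holds for such $F$.

For general $F$, use Lemma~\ref{lem:covers}(2) and partitions of unity in the second variable to write $F=\sum_iF_i$ with $F_i\in\mathcal{F}_{V_i}$, where each $V_i^{-1}V_j$ lies in a patch $W_{ij}$. By Lemma~\ref{lem:approx} there are compact sets $L_i\subseteq V_i$ such that $F_i$ is a uniform limit of finite sums $F_{i,n}$ of maps $\varphi\otimes b$ with $b\in C_{L_i}(V_i;\B)$. By \eqref{eq:elementary} and \eqref{eq:conv}, the sections $[F_{i,n},F_{j,n}]$ lie in the Banach space $C_{L_i^{-1}L_j}(W_{ij};\B)$. By \eqref{eq:formbound} they converge uniformly to $[F_i,F_j]$. Hence $[F,F]\in A$, and \eqref{eq:local} gives
\[
\omega([F,F])=\lim_n\omega\Big(\Big[\sum_iF_{i,n},\sum_jF_{j,n}\Big]\Big)\ge0 .\qedhere
\]
\end{proof}

Now fix $a,b\in A$. For a Borel subset $Y$ of a finite union of patches, put
\begin{equation}\label{eq:nu}
\nu(Y)=\int\lambda^u(Y)\,d\mu_b(u)+\int\lambda_u(Y)\,d\mu_a(u).
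\end{equation}
We check that this makes sense and defines a finite Radon measure on each patch $U$. The functional $\kappa\mapsto\int\lambda(\kappa)\,d\mu_b+\int\check\lambda(\kappa)\,d\mu_a$ on $C_c(U)$ is given by a finite Radon measure $\nu_U$. If $Y\subseteq U$ is open, then $1_Y$ is the supremum of an upward directed family of nonnegative functions in $C_c(U)$. Radon integrals commute with directed suprema of nonnegative lower semicontinuous functions \cite[Proposition~7.12]{Fol}. So the integrands in \eqref{eq:nu} are lower semicontinuous and $\nu(Y)=\nu_U(Y)$. By the $\pi$--$\lambda$ theorem, for every Borel $Y\subseteq U$ the integrands are Borel and $\nu(Y)=\nu_U(Y)$. Finally, a Borel subset of a finite union of patches is a finite disjoint union of Borel subsets of patches, so \eqref{eq:nu} defines a finite measure on any such union.

\begin{prop}\label{prop:patch}
If $U$ is a patch and $g\in C_c(U;\B)$, then
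\[
2\re\omega(b^*ga)\le\int\|g(\gamma)\|\,d\nu(\gamma).
\]
\end{prop}

\begin{proof}
Let $\kappa\in C_c(U)$ satisfy $\kappa\ge\|g(\cdot)\|$ on $U$ and $\kappa>0$ on the support of $g$ in $U$. The function $\|g(\cdot)\|$ is upper semicontinuous with compact support and $\nu$ is Radon on $U$, so its integral is the infimum of $\int\kappa\,d\nu$ over all such $\kappa$. It therefore suffices to show $2\re\omega(b^*ga)\le\int\kappa\,d\nu$.

Put $h=\kappa^{-1/2}\cdot g\in C_c(U;\B)$, and define
\[
F_1=\kappa^{1/2}\otimes b,\qquad F_2(\gamma,\eta)=h(\gamma)a(\gamma^{-1}\eta).
\]
Clearly $F_1\in\mathcal{F}$. To see that $F_2\in\mathcal{F}$, split $h$ and $a$ using Lemma~\ref{lem:covers}(2), and apply the argument preceding \eqref{eq:conv} to each pair of summands. From \eqref{eq:inner} and \eqref{eq:elementary} we read off
\[
[F_1,F_1]=b^*(\lambda(\kappa)\bullet b),\qquad[F_1,F_2]=b^*ga,\qquad[F_2,F_1]=(b^*ga)^* .
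\]
For the remaining term, let
\[
m(u)=\int h(\theta^{-1})^*h(\theta^{-1})\,d\lambda^u(\theta)\in B_u .
\]
By Lemma~\ref{lem:approx}, $m\in C_c(\go;\B)$. It is self-adjoint, and $\|m(u)\|\le\check\lambda(\kappa)(u)$ because $\|h(\gamma)\|^2\le\kappa(\gamma)$. Integrating over $\alpha$ first in \eqref{eq:form}, with the substitution $\alpha=\beta\theta$, gives
\begin{align*}
[F_2,F_2](\zeta)&=\iint a(\beta^{-1})^*\,h(\alpha^{-1}\beta)^*h(\alpha^{-1}\beta)\,a(\beta^{-1}\zeta)\,d\lambda^v(\alpha)\,d\lambda^v(\beta)\\
&=\int a^*(\beta)\,m(s(\beta))\,a(\beta^{-1}\zeta)\,d\lambda^v(\beta)=\big(a^*(m\bullet a)\big)(\zeta).
\end{align*}
Now Lemma~\ref{lem:positive} for $F_1-F_2$, followed by \eqref{eq:mu} and Lemma~\ref{lem:mult}, yields
\begin{align*}
2\re\omega(b^*ga)&\le\omega\big(b^*(\lambda(\kappa)\bullet b)\big)+\omega\big(a^*(m\bullet a)\big)\\
&\le\int\lambda(\kappa)\,d\mu_b+\int\check\lambda(\kappa)\,d\mu_a=\int\kappa\,d\nu .\qedhere
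\end{align*}
\end{proof}

\noindent\textbf{Arbitrary sections:}
When $G$ is not Hausdorff, a sum of sections supported in different patches can involve cancellation that a partition of unity does not remove. Clark and Zimmerman control this cancellation in the uniform norm \cite[Lemma~6.5]{CZ}, and \cite{BKM} handles it by passing to Borel sections. We need to control it only in $L^1(\nu)$.

Given patches $U_1,\dots,U_n$ and a nonempty $S\subseteq\{1,\dots,n\}$, put
\begin{equation}\label{eq:YS}
U_S=\bigcap_{j\in S}U_j,\qquad Y_S=U_S\setminus\bigcup_{j\notin S}U_j .
\end{equation}
The Borel sets $Y_S$ partition $\bigcup_jU_j$. If $f=\sum_jf_j$ with $f_j\in C_c(U_j;\B)$, then on $Y_S$ the section $f$ agrees with $\sum_{j\in S}f_j$, which is continuous on $U_S$. In particular, $\|f(\cdot)\|$ is a Borel function.

\begin{lemma}\label{lem:split}
Let $f\in A$ and $\epsilon>0$. Then $f$ is a finite sum of sections $g_l$, each lying in $C_c(V_l;\B)$ for some patch $V_l$, such that
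\[
\sum_l\int\|g_l(\gamma)\|\,d\nu(\gamma)\le\int\|f(\gamma)\|\,d\nu(\gamma)+\epsilon .
\]
\end{lemma}

\begin{proof}
Write $f=\sum_{j=1}^nf_j$ with $f_j\in C_c(U_j;\B)$, and fix $\delta>0$. Since $\nu$ is a finite Radon measure on $U_S$, there is $\varphi_S\in C_c(U_S)$ with $\int|\varphi_S-1_{Y_S}|\,d\nu<\delta$. Define
\[
g_S=\sum_{j\in S}\varphi_S\cdot f_j\in C_c(U_S;\B),\qquad h_j=f_j-\sum_{S\ni j}\varphi_S\cdot f_j\in C_c(U_j;\B).
\]
Then $f=\sum_Sg_S+\sum_jh_j$. Moreover,
\[
g_S=1_{Y_S}\cdot f+\sum_{j\in S}(\varphi_S-1_{Y_S})\cdot f_j,\qquad h_j=\sum_{S\ni j}(1_{Y_S}-\varphi_S)\cdot f_j .
\]
So the integrals of the norms of all the $g_S$ and $h_j$ add up to at most
\[
\int\|f(\gamma)\|\,d\nu(\gamma)+2^{n+1}\delta\sum_j\|f_j\|_\infty .
\]
Take $\delta$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be a unit vector, let $\omega=\langle\pi(\cdot)\xi,\xi\rangle$, and let $f\in A$ be nonzero. For $a,b\in A$, Proposition~\ref{prop:patch} and Lemma~\ref{lem:split}, together with \eqref{eq:nu} and \eqref{eq:mu}, give
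\[
2\re\omega(b^*fa)\le\int\|f(\gamma)\|\,d\nu(\gamma)\le\|f\|_{I,r}\,\omega(b^*b)+\|f\|_{I,s}\,\omega(a^*a).
\]
Put $R=\|f\|_{I,r}^{1/2}\|f\|_{I,s}^{1/2}$. Taking $b=fa/\|f\|_{I,r}$, we obtain
\[
\|\pi(f)\pi(a)\xi\|\le R\,\|\pi(a)\xi\| .
\]
Replacing $f$ by $f^*$ does not change $R$. So we may apply this inequality to $f^*$, with $a=f$, to get
\[
\|\pi(f)\xi\|^2=\langle\pi(f^*)\pi(f)\xi,\xi\rangle\le R\,\|\pi(f)\xi\| .
\]
Hence $\|\pi(f)\xi\|\le R$.
\end{proof}

As in \cite{MW08,CZ}, we say that a net $(f_i)$ converges to $f$ \emph{in the inductive limit topology} if $f_i\to f$ uniformly and the $f_i$ eventually vanish off a fixed compact set $K$. In that case $\|f_i-f\|_I\le\Lambda(K)\|f_i-f\|_\infty$ eventually, which gives the following.

\begin{cor}\label{cor:ilt}
Every $*$-homomorphism from $\CG$ to a C*-algebra is I-norm bounded, and is continuous with respect to the inductive limit topology.
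\end{cor}

\section{Lie groupoids}\label{sec:lie}

In this section $G$ is a Lie groupoid, possibly non-Hausdorff, with Hausdorff unit space and a smooth Haar system, and $\B=G\times\C$. Let $\CS$ be the $*$-subalgebra of $\mathscr{C}(G)$ spanned by the spaces $C_c^\infty(U)$ over all patches $U$. The full C*-algebra is usually defined from the I-norm bounded representations of $\CS$; see \cite{DS}. Here too the restriction can be dropped.

\begin{thm}\label{thm:lie}
Every $*$-representation $\pi$ of $\CS$ on an inner product space satisfies $\|\pi(f)\|\le\|f\|_{I,r}^{1/2}\|f\|_{I,s}^{1/2}$ for all $f\in\CS$.
\end{thm}

The proof of Proposition~\ref{prop:fixed} does not show that the fixed point is smooth, and we do not claim that Theorem~\ref{thm:squares} holds inside $\CS$. Instead we work with one state $\omega$ on $\CS^+$ at a time.

In Lemma~\ref{lem:Q}, take $W$ to be the domain of a chart and take the $\varphi_i$ to be smooth. The smooth elements of $E$ form a real Fr\'echet space $E^\infty$, with norms $\|\cdot\|_{C^k}$ computed in the chart. For $z,w\in E^\infty$ and $\zeta\in W$,
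\[
\big((\varphi_i\cdot z)^*(\varphi_i\cdot w)\big)(\zeta)=\int\varphi_i(\eta)\varphi_i(\eta\zeta)\,\overline{z(\eta)}\,w(\eta\zeta)\,d\lambda_{r(\zeta)}(\eta).
\]
This is an integral against smooth densities along the fibres of the submersion $(\eta,\zeta)\mapsto\zeta$, defined on the manifold of composable pairs with $\eta,\eta\zeta\in V_i$. The integrand is supported in a compact set that does not depend on $z$ or $w$. Differentiating under the integral in finitely many charts, we find that the $C^k$-norm of the left side is at most a constant times $\sum_{l=0}^k\|z\|_{C^l}\|w\|_{C^{k-l}}$. So $Q$ maps $E^\infty$ continuously into itself. The Landau--Kolmogorov inequalities bound $\|z\|_{C^l}$ by a constant times $\|z\|_\infty^{1-l/k}\|z\|_{C^k}^{l/k}$, so there are constants $c_k$ with
\begin{equation}\label{eq:tame}
\|Q(z)\|_{C^k}\le c_k\|z\|_\infty\|z\|_{C^k}\qquad\text{for }z\in E^\infty .
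\end{equation}
The squares that appear in Lemma~\ref{lem:Q}(2) are now squares of smooth functions, so
\begin{equation}\label{eq:stateQ}
\omega(z)^2\le\omega(z^2)\le\omega(Q(z))\qquad\text{for }z\in E^\infty .
\end{equation}

\begin{lemma}\label{lem:smooth}
We have $|\omega(z)|\le2c\|z\|_\infty$ for all $z\in E^\infty$.
\end{lemma}

\begin{proof}
We first show that $\omega$ is continuous on $E^\infty$. The argument is the classical one for positive functionals on unital Fr\'echet $*$-algebras \cite{Sya,Dix}, with $Q$ in place of squaring. Suppose $\omega$ is discontinuous, so that every neighbourhood of $0$ contains some $y$ with $\omega(y)=2$. Fix a complete metric $d$ for the topology of $E^\infty$. Given $y_1,\dots,y_m$, define
\[
x_{m,m}=y_m,\qquad x_{n,m}=y_n+Q(x_{n+1,m})\quad\text{for }n<m .
\]
For $n<m$, the element $x_{n,m}$ depends continuously on $y_m$ and equals $x_{n,m-1}$ when $y_m=0$. So we can choose the $y_m$ recursively with $\omega(y_m)=2$ and $d(x_{n,m},x_{n,m-1})<2^{-m}$ for all $n<m$. The limits $x_n=\lim_mx_{n,m}$ satisfy $x_n=y_n+Q(x_{n+1})$. By \eqref{eq:stateQ}, $\omega(x_n)\ge2+\omega(x_{n+1})^2$ for all $n$. Hence $\omega(x_n)\ge2$ and $\omega(x_n)\ge2\omega(x_{n+1})$ for all $n$. This gives $\omega(x_1)\ge2^n$ for all $n$, which is impossible.

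Thus $\omega$ is bounded on $E^\infty$ for some norm $\|\cdot\|_{C^k}$. Suppose $\|z\|_\infty\le1/(2c)$, and put $z_0=z$ and $z_{n+1}=Q(z_n)$. Lemma~\ref{lem:Q}(1) gives $\|z_n\|_\infty\le2^{-n}\|z\|_\infty$. By \eqref{eq:tame}, we then have $\|z_{n+1}\|_{C^k}\le\frac12\|z_n\|_{C^k}$ for large $n$, so $\omega(z_n)\to0$. But \eqref{eq:stateQ} gives $|\omega(z)|^{2^n}\le\omega(z_n)$ for $n\ge1$. Hence $|\omega(z)|<1$, and the lemma follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $\omega$ be the state given by a unit vector $\xi$. Repeat the proof of Theorem~\ref{thm:squares} with smooth partitions of unity, applying $\omega$ to each inequality and using Lemma~\ref{lem:smooth} in place of Proposition~\ref{prop:fixed}. For every patch $U$ and compact $K\subseteq U$, this gives $M$ such that $|\omega(f)|^2\le\omega(f^*f)\le M\|f\|_\infty^2$ for all smooth $f\in C_K(U)$. So $\omega$ extends uniquely from $C_c^\infty(U)$ to a functional $\omega_U$ on $C_c(U)$ that is bounded on each $C_K(U)$. By uniqueness, these extensions are compatible with restriction to open subsets.

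For $f=\sum_jf_j$ with $f_j\in C_c(U_j)$, put $\widetilde\omega(f)=\sum_j\omega_{U_j}(f_j)$. To see that this is well defined, shrink each $U_j$ to a relatively compact neighbourhood of the support of $f_j$, so that $\omega_{U_j}$ is a finite complex Radon measure. In the notation of \eqref{eq:YS},
\[
\sum_j\int f_j\,d\omega_{U_j}=\sum_S\int_{Y_S}f\,d\omega_{U_S},
\]
and the right side vanishes if $f=0$. With $\widetilde\omega(1)=1$, we obtain an extension of $\omega$ to $\mathscr{C}(G)^+$.

By Lemma~\ref{lem:covers}(2), any $a\in\mathscr{C}(G)^+$ has the form $t1+\sum_ia_i$ with $a_i\in C_c(V_i)$, where each $V_i^{-1}V_j$ lies in a patch. Approximate each $a_i$ uniformly by smooth functions supported in a fixed compact subset of $V_i$. By \eqref{eq:conv}, $\widetilde\omega(a^*a)$ is then a limit of nonnegative numbers. So $\widetilde\omega$ is a state. Applying Theorem~\ref{thm:main} to its GNS representation gives
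\[
\|\pi(f)\xi\|^2=\widetilde\omega(f^*f)\le\|f\|_{I,r}\|f\|_{I,s}\qquad\text{for }f\in\CS .\qedhere
\]
\end{proof}

Since $\CS$ is I-norm dense in $\mathscr{C}(G)$, it follows that $C^*(G)$ is the enveloping C*-algebra of the abstract $*$-algebra $\CS$. The corresponding statement for Steinberg algebras of ample groupoids is proved in \cite{CZ,Nes}.

\section{Comparison with the standard constructions}\label{sec:compare}

We return to an arbitrary locally compact groupoid $G$ with a Haar system, and a Banach $*$-algebraic bundle $\B$ over it.

\medskip
\noindent\textbf{The full C*-algebra:}
The next theorem extends the comparison of norms in \cite[Theorem~7.1(2)]{CZ}, and adds a formula that does not mention representations.

\begin{thm}\label{thm:norms}
For $f\in\CG$, consider
\begin{align*}
\|f\|_1&=\sup\{\|\pi(f)\|:\pi\text{ is an I-norm bounded $*$-homomorphism to some }B(\mathscr{H})\},\\
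\|f\|_2&=\sup\{\|\pi(f)\|:\pi\text{ is a $*$-homomorphism to some }B(\mathscr{H})\\
&\hspace{3.6cm}\text{that is continuous in the inductive limit topology}\},\\
\|f\|_3&=\sup\{\|\pi(f)\|:\pi\text{ is a $*$-representation on some inner product space}\},\\
\|f\|_4&=\inf\{t>0:t^21-f^*f\in\Sigma\}.
\end{align*}
\begin{enumerate}
\item These four numbers are equal. We write $C^*(G;\B)$ for the corresponding Hausdorff completion of $\CG$.
\item A self-adjoint $h\in\CG^+$ has positive image in $C^*(G;\B)^+$ if and only if $h+\epsilon1\in\Sigma$ for every $\epsilon>0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:ilt}, every $*$-representation extends to the completion of its inner product space, and the extension is continuous and I-norm bounded. So $\|f\|_1=\|f\|_2=\|f\|_3$, and we use this common value to define $C^*(G;\B)$.

In (2), the ``if'' direction is clear. The converse is the standard separation argument for Archimedean $*$-algebras \cite{Cim,Sch}, which Theorem~\ref{thm:squares} makes available. For self-adjoint $x\in\CG$ we have $\pm2x\preceq1+x^2\preceq(1+M_x)1$. Hence $1$ is an algebraic interior point of the convex cone $\Sigma$ in the self-adjoint part of $\CG^+$. Suppose $h+\epsilon1\notin\Sigma$. By the Hahn--Banach theorem, there is a nonzero real linear functional $\omega$ on that space which is nonnegative on $\Sigma$ and has $\omega(h+\epsilon1)\le0$. Since $1$ is an interior point, $\omega(1)>0$. After normalising and complexifying, $\omega$ is a state with $\omega(h)\le-\epsilon$. Its GNS representation extends to $C^*(G;\B)^+$, so the image of $h$ is not positive.

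Finally, $\|f\|_3\le\|f\|_4$ is clear. If $t>\|f\|_3$, apply (2) to $h=\|f\|_3^2\,1-f^*f$ with $\epsilon=t^2-\|f\|_3^2$ to get $t^21-f^*f\in\Sigma$. Thus $\|f\|_4\le\|f\|_3$.
\end{proof}

\begin{remark}
Sums of squares are preserved by all $*$-homomorphisms. So if $\CG$ acts by adjointable operators on an inner product module over a C*-algebra, then Theorem~\ref{thm:norms} gives $\langle\pi(f)x,\pi(f)x\rangle\le\|f\|_1^2\langle x,x\rangle$ for all $x$. For Fell bundles over Hausdorff groupoids, boundedness of such actions is proved in \cite{BHM2} under a continuity hypothesis.
\end{remark}

\begin{example}
The $\epsilon$ in Theorem~\ref{thm:norms}(2) cannot be omitted. Let $G$ be the circle group and let $h(z)=\sum_{k\ge1}k^{-2}z^{2^k}$, which is positive in $C^*(G)$. Suppose $h=\sum_{i=1}^na_i^*a_i$. The scalar parts of the $a_i$ vanish, so each $a_i$ is a continuous function and $\widehat h=\sum_i|\widehat{a_i}|^2$. Thus each $a_i$ has a lacunary Fourier series, which converges absolutely by Sidon's theorem. This gives $\sum_kk^{-1}\le\sum_i\sum_k|\widehat{a_i}(2^k)|<\infty$, a contradiction.
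\end{example}

\noindent\textbf{Groups:}
For a locally compact group with modular function $\Delta$, the usual involution on $C_c(G;\B)$ is $f^\#(t)=\Delta(t)^{-1}f(t^{-1})^*$, and the usual norm is the $L^1$-norm. A twisted C*-dynamical system $(G,D,\alpha,w)$ in the sense of \cite{Hua} gives the bundle $D\times G$ with operations
\[
(d,t)(d',t')=(d\alpha_t(d')w(t,t'),tt'),\qquad(d,t)^*=(w(t^{-1},t)^*\alpha_{t^{-1}}(d^*),t^{-1}).
\]
Its section algebra is the twisted convolution algebra $C_c(G,D)$. So the following result answers Huang's question.

\begin{cor}\label{cor:groups}
Let $\B$ be a Banach $*$-algebraic bundle over a locally compact group $G$. Every $*$-representation $\pi$ of $(C_c(G;\B),\#)$ on an inner product space satisfies
\[
\|\pi(f)\|\le\int_G\|f(t)\|\,dt .
\]
\end{cor}

\begin{proof}
The map $f\mapsto\Delta^{1/2}\cdot f$ is a $*$-isomorphism of $(C_c(G;\B),\#)$ onto $\CG$. So Theorem~\ref{thm:main} gives
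\[
\|\pi(f)\|^2\le\Big(\int\Delta(t)^{1/2}\|f(t)\|\,dt\Big)\Big(\int\Delta(t)^{-1/2}\|f(t)\|\,dt\Big).
\]
Fix $\epsilon>0$. Choose finitely many nonnegative $\varphi_j\in C_c(G)$ that sum to $1$ on the support of $f$, such that $\sup\Delta^{1/2}\le(1+\epsilon)^2\inf\Delta^{1/2}$ on the support of each $\varphi_j$. The displayed inequality gives $\|\pi(\varphi_j\cdot f)\|\le(1+\epsilon)\int\varphi_j(t)\|f(t)\|\,dt$. Sum over $j$ and let $\epsilon\to0$.
\end{proof}

\end{document}
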